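# A short proof of the class field theorem for strictly quasilocal fields with Henselian discrete valuations

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper gives a short proof of Chipchakov's description [4] of the norm groups and class fields of a strictly quasilocal field $K$ with a Henselian discrete valuation. We construct one metabelian Galois extension $M$ of $K$ and show that every finite separable extension $R/K$ has norm group

$$N(R/K)=N((R\cap M)/K),\qquad\text{of index } [R\cap M:K] \text{ in } K^*.$$

Thus the class fields of $K$ are exactly its finite extensions in $M$. The Galois group of $M/K$ is a semidirect product of two abelian groups of coprime orders, and the results of [4] are read off from its subgroups.

We keep the terminology of [4]. For a field $E$, we write $E_{\rm sep}$ for a separable closure, $G_E=G(E_{\rm sep}/E)$, and $P(E)$ for the set of primes $p$ such that $E$ has a cyclic extension of degree $p$. One calls $E$ *primarily quasilocal* (PQL) if each cyclic extension $F/E$ embeds over $E$ in each central division $E$-algebra whose index is a multiple of $[F:E]$. A PQL-field is *strictly PQL* if ${\rm Br}(E)_p\ne0$ for all $p\in P(E)$. A field is *strictly quasilocal* if all its finite extensions are strictly PQL. For $R/E$ finite and separable, $R_{\rm ab}$ is the largest abelian extension of $E$ in $R$, and $i(R/E)$ is the index of $N(R/E)$ in $E^*$. If $i(R/E)=[R:E]$, then $R$ is a *class field* of $N(R/E)$. The groups $N(R/E)$ form the set ${\rm Nr}(E)$.

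The proof in [4], the only earlier one known to us, rests on four other works:

- the structure theory of the fields in question [2];
- the abstract local class field theory of [5];
- the norm limitation theorem for nilpotent extensions [3];
- the $p$-primary norm limitation theorem for quasilocal fields [7], proved again in [8].

It then treats three classes of primes separately, using computations with radical extensions and conjugacy theorems of Hall and Rusakov. We need none of these results. Starting from the definitions, we attach to each prime $p$ a character $\chi_p$ of $G_K$ and apply Tate's theorem on the cohomology of finite groups once, in the same way for every $p$, including the residue characteristic.

This use of Tate's theorem is modelled on the classical theory of class formations ([1]; [13, Chs. XI, XIII]). Descent from a cyclic extension of degree dividing $p-1$ is an old device, going back to Albert. It is used with the cyclotomic character in [4, Lemma 3.3] and [7], and with $E(\sqrt{-1})/E$ in the treatment of formally real fields [6]. What we add is the use of the action on the Brauer group to choose the character, and the resulting field $M$. The two theorems to be proved are Theorems 1.1 and 1.2 of [4].

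**Theorem 1.1.** *Let $K$ be a strictly quasilocal field with a Henselian discrete valuation $v$ and residue field $\widehat K$.*

(i) *Every $U\in{\rm Nr}(K)$ has a class field ${\rm cl}(U)$, unique up to $K$-isomorphism. It is abelian over $K$ exactly when all prime divisors of $(K^*:U)$ lie in $P(\widehat K)$.*

(ii) *Let $U\in {\rm Nr}(K)$ and let $R/K$ be finite and separable. Then ${\rm cl}(U)$ has a $K$-embedding in $R$ if and only if $N(R/K)\subseteq U$. When $N(R/K)=U$, only one subfield of $R$ is $K$-isomorphic to ${\rm cl}(U)$, and this subfield contains $R_{\rm ab}$.*

(iii) *Class fields $\Phi_U\subseteq K_{\rm sep}$ of the groups $U\in{\rm Nr}(K)$ can be chosen so that $\Phi_{U_1\cap U_2}=\Phi_{U_1}\Phi_{U_2}$ and $\Phi_{U_1U_2}=\Phi_{U_1}\cap\Phi_{U_2}$ for all $U_1,U_2\in{\rm Nr}(K)$.*

**Theorem 1.2.** *For $K$ as above, let ${\rm Op}(K)$ consist of the open subgroups of finite index in $K^*$, and $\Sigma(K)$ of the subgroups whose index is finite and not a multiple of ${\rm char}(\widehat K)$.*

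(i) *${\rm Nr}(K)$ is closed under finite intersections and under passage to larger subgroups of $K^*$.*

(ii) *If the positive integer $n$ is not a multiple of ${\rm char}(\widehat K)$, then $K^{*n}\in\Sigma(K)$.*

(iii) *$\Sigma(K)\subseteq{\rm Nr}(K)\subseteq{\rm Op}(K)$. The second inclusion is an equality if and only if $\widehat K$ is finite or of characteristic zero.*

Section 2 states the classical results we quote and constructs the characters $\chi_p$. In Section 3 we define $M$, establish a reciprocity law for it and deduce Theorem 1.1 (i). The remaining assertions are derived in Section 4.

## 2. Preliminaries

Throughout, $K$ is as in Theorem 1.1, $\pi$ is a uniformizer with $v(\pi)=1$, $q={\rm char}(\widehat K)$ and $P=P(\widehat K)$. Algebraic extensions of $K$ are taken in $K_{\rm sep}$, and $K_{\rm ab}$ is the maximal abelian one. For a Henselian discrete valued field $L$, we denote by $O_L$, $\widehat L$, $L_v$ and $L_{\rm ur}$ its valuation ring, residue field, completion and maximal unramified extension. The $p$-component $T_p$ of an abelian torsion or profinite group $T$ is viewed as a $\mathbb Z_p$-module.

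We quote three results of group theory.

**(2.1)** (i) (Hölder, Burnside, Zassenhaus [11, 10.1.10].) If all Sylow subgroups of a finite group are cyclic, then its commutator subgroup and its abelianization are cyclic of coprime orders.

(ii) (Schur, Zassenhaus [10, Sect. 2.3].) A closed normal subgroup of a profinite group whose order and index are coprime has a closed complement, unique up to conjugacy.

(iii) (Tate.) Let $J$ be a finite group, $C$ a $J$-module and $u\in H^2(J,C)_p$. Suppose that, for every subgroup $I$ of $J$, we have $H^1(I,C)=0$, and $H^2(I,C)_p$ is generated by ${\rm res}(u)$ and has the order of a Sylow $p$-subgroup of $I$. Then, for every $I$, cup product with ${\rm res}(u)$ maps $(I^{\rm ab})_p=\widehat H^{-2}(I,\mathbb Z)_p$ isomorphically onto $\widehat H^0(I,C)_p$.

Statement (iii) is [13, Ch. IX, §8, Theorem 13] for the pairing $C\times\mathbb Z_{(p)}\to C\otimes\mathbb Z_{(p)}$. Indeed, on a Sylow $p$-subgroup the cup product is surjective in degree $-1$, bijective in degree $0$ and injective in degree $1$. On the other Sylow subgroups all the cohomology groups vanish.

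The following standard lemma allows us to pass to completions.

**Lemma 2.1.** *Let $R$ be a finite separable extension of a Henselian discrete valued field $L$. Then $N(R/L)$ is open in $L^*$ and equals $L^*\cap N(R_v/L_v)$.*

*Proof.* Take $y\in O_R$ of trace $t\neq0$. For $z\in O_L$, the norm of $1+tyz$ is $1+t^2(z+z^2h(z))$, where $h$ is a fixed polynomial over $O_L$. By Hensel's lemma, $z+z^2h(z)$ takes every value in the maximal ideal. Hence $N(R/L)$ is open, and therefore closed, in $L^*$. It is also dense in $N(R_v/L_v)$. ∎

We also use Witt's theorem [13, Ch. XII, §3], in its Henselian form (see [12]).

**(2.2)** If $L$ is Henselian discrete valued and $\widehat L$ is perfect, then ${\rm Br}(L)=H^2(G_{\widehat L},L_{\rm ur}^*)$, and the valuation induces a surjection
$$\partial_L:{\rm Br}(L)\to H^2(G_{\widehat L},\mathbb Z)={\rm Hom}(G_{\widehat L},\mathbb Q/\mathbb Z)$$
with kernel isomorphic to ${\rm Br}(\widehat L)$.

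The first equality comes from the surjectivity of norms when the residue field is algebraically closed [13, Ch. V, §5 and Ch. X, §7]. By Lemma 2.1, this does not require completeness.

Our next lemma is known [2]. We derive it directly from the definitions. The polynomial in its proof is a variant of the Artin–Schreier equations of [9].

**Lemma 2.2.** *The field $\widehat K$ is perfect, and for every prime $p$ the Sylow pro-$p$-subgroups of $G_{\widehat K}$ are isomorphic to $\mathbb Z_p$. Moreover, $\partial_L$ is bijective for every finite extension $L/K$, and $P(K)=P$.*

*Proof.* We begin with the following observation.

**(2.3)** If $L/K$ is finite, $E/L$ is Galois with group $(\mathbb Z/p)^2$, and $F$ is an extension of $L$ in $E$ of degree $p$, then $L^*\subseteq N(E/F)$.

To see this, write $E=FF_1$ with $[F_1:L]=p$, and let $a\in L^*$. The cyclic algebra $(F_1/L,\sigma,a)$ is either split or a division algebra of index $p$. In the second case it contains $F$ as a maximal subfield, since $L$ is PQL. So $F$ splits it in both cases, which means that $a\in N(E/F)$.

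Suppose that $q>0$, and let $L$ be the unramified extension of $K$ generated by the $(q^2-1)$-th roots of unity. Let $x$ be a root of $f(X)=X^{q^2}-X-\pi^{-1}$. Then $v(x)=-1/q^2$, so $E=L(x)$ is totally ramified of degree $q^2$ over $L$. For $0<i<q^2$, the element $\binom{q^2}{i}x^i$ lies in the maximal ideal of $O_E$, because $v(q)\geq1$. Hence $f(x+Y)$ has integral coefficients and reduces to $Y^{q^2}-Y$. By Hensel's lemma, $E/L$ is Galois, and sending $\sigma$ to the residue of $\sigma(x)-x$ is a bijection $G(E/L)\to\mathbb F_{q^2}$. This map is additive, as $G(E/L)$ acts trivially on $\widehat E$. By (2.3), each unit of $L$ is a norm from a totally ramified extension $E/F$ of degree $q$, so its residue is a $q$-th power in $\widehat F=\widehat L$. Thus $\widehat L$ is perfect, and so is $\widehat K$.

If a Sylow pro-$p$-subgroup of $G_{\widehat K}$ were not procyclic, some finite unramified extension $L$ of $K$ would have an unramified Galois extension $E$ with group $(\mathbb Z/p)^2$. This contradicts (2.3), since $\pi\notin N(E/F)$.

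If a Sylow pro-$p$-subgroup were finite, then $G_{\widehat L}$ would have order prime to $p$ for some finite unramified $L/K$. By (2.2), ${\rm Br}(L')_p=0$ for all finite $L'/L$. But $X^p+\pi X+\pi$ is irreducible and separable over $L$, so its Galois group has an element of order $p$. The fixed field $L'$ of this element has $p\in P(L')$ and therefore is not strictly PQL, a contradiction.

The Sylow subgroups are thus as claimed. It follows that ${\rm cd}(G_{\widehat L})\le1$ for every finite $L/K$, whence ${\rm Br}(\widehat L)=0$ [14, Ch. II, §3.1] and $\partial_L$ is bijective. Finally, $P\subseteq P(K)$ by lifting. If $p\in P(K)$, then ${\rm Br}(K)_p\ne0$, so the bijectivity of $\partial_K$ gives $p\in P$. ∎

**Lemma 2.3.** *For each prime $p$ there is a character $\chi_p:G_K\to\mathbb Z_p^*$ of order dividing $p-1$, trivial if $p\in P$, such that the fixed field $K_p$ of its kernel has the following properties.*

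(i) *There are isomorphisms ${\rm inv}_L:{\rm Br}(L)_p\to\mathbb Q_p/\mathbb Z_p$, for the finite extensions $L$ of $K_p$, such that ${\rm inv}_E\circ{\rm res}=[E:L]\,{\rm inv}_L$ whenever $L\subseteq E$.*

(ii) *Each $\sigma\in G_K$ acts on ${\rm Br}(K_p)_p$ as multiplication by $\chi_p(\sigma)^{-1}$.*

*Proof.* By Lemma 2.2 and (2.1) (i), (ii), we have $G_{\widehat K}=\mathfrak a\rtimes\mathfrak b$, where $\mathfrak a$ is the closed commutator subgroup, and $\mathfrak a$, $\mathfrak b$ are procyclic of coprime orders. The primes dividing the order of $\mathfrak b$ are those in $P$.

If $p\in P$, put $\chi_p=1$ and let $d$ be the projection of $G_{\widehat K}$ onto $\mathfrak b_p\cong\mathbb Z_p$. If $p\notin P$, let $\chi_p$ give the conjugation action of $G_{\widehat K}$ on $\mathfrak a_p\cong\mathbb Z_p$. This character factors through $\mathfrak b$, so its order is prime to $p$ and hence divides $p-1$. Its kernel is the direct product of $\mathfrak a_p$ and a group of order prime to $p$; let $d$ be the projection onto $\mathfrak a_p$.

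In both cases, $d:\ker\chi_p\to\mathbb Z_p$ is a surjection whose kernel has order prime to $p$, and

$$d(\sigma\tau\sigma^{-1})=\chi_p(\sigma)\,d(\tau)\qquad(\sigma\in G_{\widehat K},\ \tau\in\ker\chi_p).\tag{2.4}$$

We regard $\chi_p$ as an unramified character of $G_K$.

Let $L/K_p$ be finite, of residue degree $f$. Then $d(G_{\widehat L})=f\mathbb Z_p$, so $d_L=f^{-1}d$ maps $G_{\widehat L}$ onto $\mathbb Z_p$ with kernel of order prime to $p$. Every character $G_{\widehat L}\to\mathbb Q_p/\mathbb Z_p$ therefore equals $c\,d_L$ for a unique $c\in\mathbb Q_p/\mathbb Z_p$. Define ${\rm inv}_L$ by $\partial_L(x)={\rm inv}_L(x)\,d_L$. It is bijective by Lemma 2.2.

For a finite extension $E/L$, we have $\partial_E\circ{\rm res}=e(E/L)\,{\rm res}\circ\partial_L$, and $d_L$ restricts to $[\widehat E:\widehat L]\,d_E$. This gives (i). The map $\partial_{K_p}$ commutes with the action of $G_K$, and $\sigma$ acts on a character $\varphi$ by $(\sigma\varphi)(\tau)=\varphi(\sigma^{-1}\tau\sigma)$. So (ii) follows from (2.4). ∎

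## 3. Reciprocity, existence and uniqueness of class fields

In this section we construct $M$ and prove Theorem 1.1 (i). For each prime $p$, let $M_p$ be the largest abelian pro-$p$-extension of $K_p$ which is Galois over $K$ and whose group $V_p=G(M_p/K_p)$ satisfies

$$\sigma\tau\sigma^{-1}=\tau^{\chi_p(\sigma)}\qquad(\sigma\in G_K,\ \tau\in V_p).$$

It exists because these conditions are preserved by composita. They also pass to subextensions of $M_p/K_p$. Let $M$ be the compositum of all the $M_p$, and put $\Gamma=G(M/K)$.

For $p\in P$, the field $M_p$ is the maximal abelian $p$-extension of $K$. Since $P(K)=P$, these fields generate $K_{\rm ab}$, and $G(K_{\rm ab}/K)=\prod_{p\in P}V_p$. For $p\notin P$, we have $K_p\subseteq K_{\rm ab}$, and hence $M_p\cap K_{\rm ab}=K_p$ by coprimality. Restriction therefore identifies $A=G(M/K_{\rm ab})$ with $\prod_{p\notin P}V_p$. Using (2.1) (ii), fix a complement $B$ of $A$ in $\Gamma$ and identify it with $G(K_{\rm ab}/K)$. Then

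$$\Gamma=A\rtimes B,\qquad V:=\prod_pV_p=A\times B.$$

As $\Gamma$ acts on each $V_p$ by scalars, every closed subgroup of $A$ is normal in $\Gamma$.

We compare the open subgroups of $V$ and $\Gamma$. By coprimality, an open subgroup $W$ of $V$ has the form $A_0\times B_0$; let $W^\sharp=A_0B_0$ be the corresponding subgroup of $\Gamma$. For an open subgroup $H$ of $\Gamma$, put $H^\flat=(H\cap A)\times(HA\cap B)\subseteq V$.

**(3.1)** (i) $(W^\sharp)^\flat=W$ and $(V:H^\flat)=(\Gamma:H)$.

(ii) $(W_1\cap W_2)^\sharp=W_1^\sharp\cap W_2^\sharp$, and $(W_1W_2)^\sharp$ is generated by $W_1^\sharp$ and $W_2^\sharp$.

(iii) $H$ is conjugate in $\Gamma$ to $(H^\flat)^\sharp$.

The first two statements follow from the unique factorization $\Gamma=AB$. For (iii), let $C$ be a complement of $H\cap A$ in $H$. Both $C$ and $HA\cap B$ are complements of $A$ in $HA$, so they are conjugate by (2.1) (ii). Conjugation preserves $H\cap A$, which proves (iii).

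For a finite extension $R/K$, let $H_R=G(M/(R\cap M))$. This is the image of $G_R$ in $\Gamma$.

**Theorem 3.1.** *There is a homomorphism $\rho:K^*\to V$ which induces an isomorphism*
$$K^*/N(R/K)\cong V/H_R^\flat$$
*for every finite extension $R/K$. Consequently, $N(R/K)=N((R\cap M)/K)$ and $i(R/K)=[R\cap M:K]$. In particular, $R$ is a class field if and only if $R\subseteq M$.*

*Proof.* The consequences follow from the first assertion and (3.1) (i). To construct $\rho$, fix a prime $p$. Put $Q(R)=(K^*/N(R/K))_p$, and let $W_p(R)$ be the image of $G_{RK_p}$ in $V_p$.

The group $W_p(R)$ is the $p$-component of $H_R^\flat$. This is clear for $p\in P$. For $p\notin P$, the image of $G_{RK_p}$ in $\Gamma$ contains $H_R\cap A$ with a pro-$P$ quotient, so these two groups have the same image in $V_p$.

The main step takes place at finite level.

**Lemma 3.2.** *Let $E/K$ be a finite Galois extension containing $K_p$. There is an isomorphism $Q(E)\to V_p/W_p(E)$ which carries $(N(R/K)/N(E/K))_p$ onto $W_p(R)/W_p(E)$ for every intermediate field $R$ of $E/K$.*

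*Proof.* Write $K'=K_p$, $\chi=\chi_p$, $m=[K':K]$ and $J=G(E/K')$, and put
$$Y=(J^{\rm ab})_p,\qquad X=(K'^*/N(E/K'))_p.$$

Let $F$ be an intermediate field of $E/K'$. By Lemma 2.3 (i), ${\rm inv}_F$ identifies $H^2(G(E/F),E^*)_p$ with the subgroup of $\mathbb Q_p/\mathbb Z_p$ generated by $1/[E:F]$. Moreover, the class $u\in H^2(J,E^*)_p$ of invariant $1/[E:K']$ restricts to this generator. In view of Hilbert's Theorem 90, (2.1) (iii) applies and gives an isomorphism
$$\theta:Y\to X,\qquad\theta(\tau)=\tau\cup u.$$

Corestriction is induced by inclusion on $\widehat H^{-2}$ and by the norm on $\widehat H^0$. So (2.1) (iii) for $G(E/F)$, together with the formula ${\rm cor}(\tau\cup{\rm res}(u))={\rm cor}(\tau)\cup u$, yields:

**(3.2)** $\theta$ maps the image of $G(E/F)$ in $Y$ onto $(N(F/K')/N(E/K'))_p$.

Let $\sigma\in G_K$. Conjugation respects cup products, and $\sigma(u)=\chi(\sigma)^{-1}u$ by Lemma 2.3 (ii). Hence
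$$\theta(\sigma\tau\sigma^{-1})=\sigma(\theta(\tau))^{\chi(\sigma)}.$$
Thus $\theta$ maps the subgroup $Y_0$ generated by the elements $\sigma\tau\sigma^{-1}\tau^{-\chi(\sigma)}$ onto the subgroup $X_0$ generated by the elements $\sigma(x)x^{-1}$. By the definition of $M_p$,
$$Y/Y_0=G((E\cap M_p)/K')=V_p/W_p(E).$$

Next, $N_{K'/K}$ induces an isomorphism $X/X_0\to Q(E)$. It is trivial on $X_0$, and it is onto because $K^{*m}\subseteq N(K'/K)$ and $p\nmid m$. Suppose that $x\in X$ has trivial image. Since $N(E/K)\subseteq N(E/K')$, the product of the $\sigma(x)$, for $\sigma\in G(K'/K)$, is trivial in $X$. Modulo $X_0$ this product is $x^m$, so $x\in X_0$.

We obtain $Q(E)\cong X/X_0\cong V_p/W_p(E)$. By (3.2), this isomorphism has the required property for all $R\supseteq K'$. For arbitrary $R$, we have $W_p(RK')=W_p(R)$ and
$$N(R/K)^m\subseteq N(RK'/K)\subseteq N(R/K).$$
So replacing $R$ by $RK'$ changes neither of the two subgroups being compared. The lemma is proved. ∎

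For each $E$, the isomorphisms with the property in Lemma 3.2 form a finite nonempty set. If $E\subseteq E'$, such an isomorphism for $E'$ induces one for $E$, by its property for $R=E$. An inverse limit of finite nonempty sets is nonempty, so we can choose these isomorphisms compatibly. They define a homomorphism
$$\rho_p:K^*\to\varprojlim Q(E)\cong\varprojlim V_p/W_p(E)=V_p.$$
For every $R$, its reduction modulo $W_p(R)$ is the projection $K^*\to Q(R)$ followed by an isomorphism $Q(R)\cong V_p/W_p(R)$. The group $K^*/N(R/K)$ is killed by $[R:K]$, so it is the product of its primary components. Hence $\rho=(\rho_p)_p$ is as required, and Theorem 3.1 is proved. ∎

Every open subgroup $W$ of $V$ has the form $H_R^\flat$: take for $R$ the fixed field of $W^\sharp$. So $\rho$ induces an isomorphism $K^*/\rho^{-1}(W)\cong V/W$ for every such $W$. Comparing the subgroups of these finite quotients, we get:

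**(3.3)** The map $W\mapsto\rho^{-1}(W)$ is a bijection from the set of open subgroups of $V$ onto ${\rm Nr}(K)$, and it preserves intersections and products. Every subgroup of $K^*$ containing a norm group is a norm group.

For $U=\rho^{-1}(W)$, define $\Phi_U$ to be the fixed field of $W^\sharp$ in $M$. By Theorem 3.1, it is a class field of $U$. If $N(R/K)=U$, then $H_R^\flat=W$, so (3.1) (iii) gives:

**(3.4)** If $N(R/K)=U$, then $R\cap M$ is $K$-isomorphic to $\Phi_U$.

*Proof of Theorem 1.1 (i).* The field $\Phi_U$ is a class field of $U=\rho^{-1}(W)$. Any other class field of $U$ lies in $M$ by Theorem 3.1, and so is $K$-isomorphic to $\Phi_U$ by (3.4). Further, $\Phi_U\subseteq K_{\rm ab}$ if and only if $A\subseteq W$. This holds if and only if $(V:W)=(K^*:U)$ has all its prime divisors in $P$. ∎

**Remark 3.3.** If $p\notin P$, then $M_p$ contains the $\mathbb Z_p$-extension of $K_p$ defined by $d$, in view of (2.4). Hence $M=K_{\rm ab}$ exactly when $P$ contains every prime, that is, when $\widehat K$ is quasifinite. By Theorem 3.1, this is also the exact condition for the classical equality $N(R/K)=N(R_{\rm ab}/K)$ to hold for all $R$.

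## 4. Proofs of Theorems 1.1 (ii), (iii) and 1.2

We retain the notation of Section 3.

*Proof of Theorem 1.1 (iii).* By (3.3), (3.1) (ii) and Galois theory, the fields $\Phi_U$ satisfy both identities. ∎

*Proof of Theorem 1.1 (ii).* If $\Phi_U$ embeds in $R$ over $K$, then $N(R/K)\subseteq U$ by the transitivity of norms. Conversely, suppose that $U'=N(R/K)$ is contained in $U$. Then $\Phi_U\subseteq\Phi_{U'}$ by part (iii), and $\Phi_{U'}$ embeds in $R$ by (3.4).

Assume now that $N(R/K)=U$. As $M/K$ is normal, every $K$-isomorphic copy of $\Phi_U$ in $R$ lies in $R\cap M$. Its degree is $(K^*:U)=[R\cap M:K]$, so it equals $R\cap M$. This field contains $R\cap K_{\rm ab}=R_{\rm ab}$. ∎

*Proof of Theorem 1.2.* Part (i) is contained in (3.3).

Let $n$ be a positive integer which is not a multiple of $q$. By Lemma 2.2, $K$ has an unramified extension $R_1$ of degree divisible by $n$. The values of its norms are multiples of $n$. Let $R_2=K(x)$, where $x^n=-\pi$. The norm of the uniformizer $-x$ is $\pi$. The norm of a unit of $R_2$ has an $n$-th power as its residue, and so is an $n$-th power by Hensel's lemma. Hence
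$$N(R_1R_2/K)\subseteq N(R_1/K)\cap N(R_2/K)\subseteq K^{*n}.$$
Thus $K^*/K^{*n}$ is finite. Its exponent divides $n$, which proves (ii).

A subgroup of index $n$ contains $K^{*n}$, so (i) gives $\Sigma(K)\subseteq{\rm Nr}(K)$. The inclusion ${\rm Nr}(K)\subseteq{\rm Op}(K)$ follows from Theorem 3.1 and Lemma 2.1. If $q=0$, then ${\rm Op}(K)\subseteq\Sigma(K)$, and the three sets coincide.

Suppose that $\widehat K$ is finite and $U\in{\rm Op}(K)$. Then $U=K^*\cap U'$ for an open subgroup $U'$ of finite index in $K_v^*$. As in [4], we appeal here to the classical existence theorem [13, Ch. XIV, §6], by which $U'$ is the norm group of a finite abelian extension of the local field $K_v$. By Krasner's lemma, this extension is $R_v$ for some finite separable $R/K$. Lemma 2.1 now gives $U=N(R/K)$.

Finally, suppose that $q>0$ and $\widehat K$ has infinite cardinality $\kappa$. We use Whaples' counting argument [15], which is also the one invoked in [4]. The finite sums $\sum c_i\pi^i$, with the $c_i$ in a fixed set of representatives of $\widehat K$, form a dense subset of $K$ of cardinality $\kappa$. By Krasner's lemma, every finite separable extension of $K$ is generated by a root of a polynomial with coefficients in this subset. Therefore $|{\rm Nr}(K)|\le\kappa$.

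On the other hand, if $x^q\in1+\pi O_K$, then $x\in1+\pi O_K$, and so $x^q\in1+\pi^2O_K$. It follows that $(1+\pi O_K)/(1+\pi^2O_K)\cong\widehat K$ embeds in the $\mathbb F_q$-vector space
$$K^*/K^{*q}(1+\pi^2O_K).$$
This space has dimension at least $\kappa$, and hence at least $2^\kappa$ hyperplanes. Their preimages in $K^*$ are distinct open subgroups of index $q$. Thus ${\rm Nr}(K)\ne{\rm Op}(K)$, and the proof is complete. ∎
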